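\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\claimbox}[1]{\parbox{0.85\textwidth}{#1}}

\begin{document}
\title{Coloring square-free Berge graphs with no odd prism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Maffray gave a combinatorial polynomial-time algorithm that optimally
colors the Berge graphs with no square and no odd prism.  We prove
this result again, from first principles.  We show that such a graph
can be dismantled one vertex or one edge at a time, in such a way that
a single exchange of two colors suffices to put each vertex or edge
back.  The resulting algorithm runs in time $O(n^6)$.
\end{abstract}

\noindent{\bf Keywords}: Berge graph, square, prism, Kempe exchange,
coloring, algorithm

\section{Introduction}

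Write $\chi(G)$ for the chromatic number of a graph $G$ and
$\omega(G)$ for the size of its largest clique.  If these two numbers
agree on all induced subgraphs, $G$ is called \emph{perfect}.  A
\emph{hole} is an induced cycle of length at least four, a
\emph{square} is one of length exactly four, and \emph{antiholes} are
the complements of holes.  Graphs with no odd hole and no odd antihole
are called \emph{Berge}, and they are perfect by the Strong Perfect
Graph Theorem of Chudnovsky, Robertson, Seymour and
Thomas~\cite{CRST}.  Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}
showed how to color perfect graphs in polynomial time with the
ellipsoid method, and much later work has sought algorithms that
operate directly on the graph.

A \emph{prism} is made of two disjoint triangles $\{a_1,a_2,a_3\}$ and
$\{b_1,b_2,b_3\}$ and three disjoint paths $R_1,R_2,R_3$, where $R_i$
joins $a_i$ to $b_i$; it has no further edges.  Any two of the paths
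induce a hole, so in a graph with no odd hole their three lengths have
a common parity, and the prism is called \emph{odd} or \emph{even}
accordingly.  A \emph{Grenoble graph} has no odd hole, no antihole of
length at least five, and no odd prism as an induced subgraph.
Everett and Reed (see~\cite{EP}) conjectured that these graphs can be
reduced to cliques by contracting \emph{even pairs}, that is, pairs of
vertices joined by no odd induced path.  Maffray and
Trotignon~\cite{MT} proved this for those that contain no prism at
all, and obtained a coloring algorithm for them.

Let ${\cal G}$ be the class of graphs that have no square, no odd hole
and no odd prism as an induced subgraph.  The antihole of length five
is a hole, and longer antiholes contain squares, so ${\cal G}$ is
exactly the class of square-free Grenoble graphs.  Our purpose is to
give a short proof of the main theorem of Maffray~\cite{M}, which we
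state with an improved running time.

\begin{theorem}\label{thm:main}
For every graph $G\in{\cal G}$ on $n$ vertices, a coloring with
$\omega(G)$ colors and a clique of size $\omega(G)$ can be computed by
a combinatorial algorithm in time $O(n^6)$.
\end{theorem}

The algorithm in~\cite{M} takes time $O(n^9)$.  It grows a maximal
hyperprism, analyzes it with several theorems of~\cite{CRST}, finds
even pairs in one of its strips, and decomposes the graph until the
algorithm of~\cite{MT} applies.  Chudnovsky, Lo, Maffray, Trotignon
and Vu\v{s}kovi\'c~\cite{CLMTV} extended the coloring result to all
square-free Berge graphs, again using hyperprisms and~\cite{MT}.
Recently Ahmadi, Kothari and Tang~\cite{AKT} colored all perfect
graphs by a walk-counting implementation of the multiplicative weights
method; to apply this to ${\cal G}$ one must already know that its
members are perfect.

Our proof assumes none of these results, and in particular it shows
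directly that the graphs in ${\cal G}$ are perfect.  Even pairs play
no part in it, and we do not reprove their existence, for which
see~\cite{M,CMSS}.  The proof rests on two definitions.  A \emph{hat}
of a hole $H$ \emph{at} an edge $uv$ of $H$ is a vertex outside $H$
whose neighbors in $H$ are exactly $u$ and $v$.
\begin{itemize}
\item
A vertex is \emph{removable} if its neighborhood is the union of two
cliques $A,B$ (possibly empty) with no edge between $A\setminus B$ and
$B\setminus A$.
\item
An edge $uv$ is \emph{removable} if the common neighbors of $u$ and
$v$ form a clique, and no hole through $uv$ has a hat at $uv$.
\end{itemize}

\begin{theorem}\label{thm:rem}
Every non-empty graph in ${\cal G}$ has a removable vertex or a
removable edge.
\end{theorem}

Deleting such a vertex or edge keeps the graph in ${\cal G}$, and a
coloring of the smaller graph extends after at most one exchange of
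two colors.  So Theorem~\ref{thm:main} follows by induction.

Several ingredients have earlier sources.  Lemma~\ref{lem:link}
is~(2.4) of~\cite{CRST}, and Lemma~\ref{lem:leap} is the two-vertex
case of~(2.10) of~\cite{CRST}, a form of the Roussel--Rubio
lemma~\cite{RR}; we include their proofs.  The cutset of
Lemma~\ref{lem:prism} is a light version of the one that cuts off a
strip of a hyperprism in~\cite{CRST,M}, and our choice of a minimal
lobe is analogous to the choice of a smallest good strip in~\cite{M}.
The idea of working at a vertex that is not in a triangle of a prism
appears in Chudnovsky, Maffray, Seymour and Spirkl~\cite{CMSS}.
Tucker~\cite{T} used color exchanges to insert a vertex into a
coloring of a perfect graph, and such exchanges also serve to merge
colorings in~\cite{M,CLMTV}.  Edge deletions that preserve perfection
are surveyed by Wagler~\cite{W}.

Here are our conventions.  All \emph{paths} are induced, and the
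length of a path is its number of edges.  We identify a set of
vertices with the subgraph it induces.  For a set $X$, we write $N(X)$
for the set of vertices outside $X$ with a neighbor in $X$, and
$N[X]=X\cup N(X)$.  Two sets are \emph{anticomplete} if they are
disjoint and no edge joins them.  From now on $G$ is a graph in
${\cal G}$.  Thus its holes are even and have length at least six, its
prisms are even, and the common neighbors of any two non-adjacent
vertices form a clique.

\section{Holes and prisms}

\begin{lemma}\label{lem:link}
Let $Z_1,Z_2,Z_3$ be disjoint connected sets such that the edges
between them are exactly those of a triangle $\{a_1,a_2,a_3\}$, with
$a_i\in Z_i$.  If a vertex $r$ outside these sets has a neighbor in
each of them, then $r$ has at least two neighbors in the triangle.
\end{lemma}
\begin{proof}
For each $i$ take a path from $r$ to $a_i$ inside $Z_i\cup\{r\}$.  Two
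of these paths have the same parity.  Their union induces an odd
cycle, which must be a triangle.
\end{proof}

\begin{lemma}\label{lem:hat}
Let $x$ be a hat of a hole $H$ at $uv$.  Let $Q$ be a path from $x$ to
a vertex $r\notin H$ whose interior is anticomplete to $H$, and
suppose that $r$ has a neighbor in $H\setminus\{u,v\}$.  Then $r$ is a
hat of $H$, or $r$ has at least two neighbors in $\{x,u,v\}$.
\end{lemma}
\begin{proof}
List the vertices of $H$ in order as $u=h_1,\ldots,h_m=v$, and let
$h_i$ and $h_j$ be the first and last neighbors of $r$.  If $j=i+1$,
then $r$ is a hat.  If $j\ge i+2$, apply Lemma~\ref{lem:link} to $r$
and the sets $Q\setminus r$, $\{h_1,\ldots,h_i\}$,
$\{h_j,\ldots,h_m\}$.  If $j=i$, then $1<i<m$, and
Lemma~\ref{lem:link} applied to $h_i$ and the sets $Q$,
$\{h_1,\ldots,h_{i-1}\}$, $\{h_{i+1},\ldots,h_m\}$ gives $h_i$ two
neighbors in $\{x,u,v\}$, which is impossible.
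\end{proof}

\begin{lemma}\label{lem:leap}
Let $H=u$-$z$-$\cdots$-$w$-$v$-$u$ be a hole, and let
$P=H\setminus\{u,v\}$.  Let $a,c$ be non-adjacent common neighbors of
$u$ and $v$, neither of which is a hat of $H$.  Then, up to exchanging
$a$ and $c$, the only neighbor of $a$ in $P$ is $z$ and the only
neighbor of $c$ in $P$ is $w$.
\end{lemma}
\begin{proof}
Both $a$ and $c$ have neighbors in $P$.  They have no common neighbor
there, since it would be adjacent to both $u$ and $v$.  Let $e_a$ be
the number of edges of $H$ with both ends adjacent to $a$, and define
$e_c$ likewise.  The neighbors of $a$ cut $H$ into at least three
paths.  Each one of length at least two forms a hole with $a$, and so
is even.  As $H$ is even, $e_a$ is even; similarly $e_c$ is even.

Now cut $H$ into paths at all neighbors of $a$ or $c$.  Call such a
path \emph{pure} if its two ends have a common neighbor in $\{a,c\}$.
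As before, a pure path is even or is a single edge.  The number of
pure single edges is $e_a+e_c-1$, because only $uv$ is counted twice,
and this number is odd.  Hence some path $R$ is odd and not pure.
Then $R\subseteq P$, and $R\cup\{a,c\}$ is an odd path from $a$ to
$c$.  This path forms an odd hole with $u$ if $z\notin R$, and with
$v$ if $w\notin R$.  So $R=P$, and the lemma follows.
\end{proof}

Let $K$ be a prism in $G$, labeled as in the introduction.  Since $K$
is even, each $R_i$ has a non-empty interior.  Let $H_i$ be the hole
$K\setminus R_i$, and let $F_i$ be the component of $G\setminus
N[H_i]$ that contains the interior of $R_i$.  Note that $a_i$ and
$b_i$ are hats of $H_i$ and belong to $N(F_i)$.  As in~\cite{CRST}, a
vertex outside $K$ is \emph{major} if it has at least two neighbors in
each triangle of $K$.

\begin{lemma}\label{lem:prism}
(i) Every vertex of $N(F_1)$ is major, or is a hat of $H_1$ at
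$a_2a_3$ or at $b_2b_3$.  The same holds for $F_2$ and $F_3$, with the
indices permuted. \\
(ii) If a vertex $r\notin\{a_1,a_2,a_3\}$ has neighbors in two of the
sets $F_i\cup\{a_i\}$, then it has at least two neighbors in
$\{a_1,a_2,a_3\}$.
\end{lemma}
\begin{proof}
(i) Let $r\in N(F_1)\setminus\{a_1,b_1\}$.  Then $r$ lies outside
$H_1$ and has a neighbor in $H_1$, and $r$ is joined to each of
$a_1,b_1$ by a path with interior in $F_1$.

Suppose first that $r$ is not a hat of $H_1$.  By symmetry we may
assume that it has a neighbor in $H_1\setminus\{a_2,a_3\}$.
Lemma~\ref{lem:hat} gives $r$ two neighbors in $\{a_1,a_2,a_3\}$.  One
of them is in $H_1\setminus\{b_2,b_3\}$, so Lemma~\ref{lem:hat} also
gives $r$ two neighbors in $\{b_1,b_2,b_3\}$.  Thus $r$ is major.

Suppose now that $r$ is a hat at an edge $e$ other than $a_2a_3$ and
$b_2b_3$.  Color the edges of $H_1$ alternately with two colors.  As
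$R_2$ is even, $a_2a_3$ and $b_2b_3$ get different colors, so we may
assume that $e$ has the color of $a_2a_3$.  These two edges are then
disjoint and separated on $H_1$ by two odd paths.  Hence $H_1$ and a
path from $a_1$ to $r$ with interior in $F_1$ form an odd prism, a
contradiction.

(ii) Say that the two sets are $Z_1=F_1\cup\{a_1\}$ and
$Z_2=F_2\cup\{a_2\}$.  By~(i), every vertex of $N(F_1)$ has a neighbor
in $R_1\cup R_3$, so $F_2$ is disjoint from $N(F_1)$.  Since $F_2$ is
connected and not contained in $F_1$, it is anticomplete to $F_1$.
Therefore $Z_1,Z_2,R_3$ are disjoint, and the only edges between them
are those of $\{a_1,a_2,a_3\}$.  In particular $r\notin Z_1\cup Z_2$.
If $r$ is adjacent to both $a_1$ and $a_2$ we are done, so we may
assume that $r\in N(F_1)$.  By~(i) we are again done unless $r$ is a
hat of $H_1$ at $b_2b_3$, and in that case Lemma~\ref{lem:link}
applies to $r$ and $Z_1,Z_2,R_3$.
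\end{proof}

\section{Lobes}

A non-empty connected set $F$ is a \emph{lobe} if there are a
connected set $X$ anticomplete to $F$ and vertices $p,q\in X$,
possibly equal, such that:
\begin{itemize}
\item
every vertex of $N(F)$ is adjacent to $p$ or to $q$; and
\item
$N(F)\setminus N(p)$ is anticomplete to $N(F)\setminus N(q)$.
\end{itemize}

\begin{lemma}\label{lem:lobes}
(i) If $U$ is a clique of size one or two, then every component of
$G\setminus N[U]$ is a lobe. \\
(ii) For every prism, the sets $F_1,F_2,F_3$ are lobes.
\end{lemma}
\begin{proof}
(i) Take $X=U=\{p,q\}$.  The first condition is clear, and an edge
violating the second would form a square with $p$ and $q$.

(ii) Consider $F_1$, and take $X=H_1$.  Two major vertices have a
common neighbor in each triangle, and these neighbors are
non-adjacent, so the major vertices form a clique.  If a major vertex
$m$ is non-adjacent to $a_2$ and a major vertex $m'$ is non-adjacent
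to $a_3$, then $m$-$a_3$-$a_2$-$m'$-$m$ is a square.  Hence some
$p\in\{a_2,a_3\}$ is adjacent to all major vertices, and so is some
$q\in\{b_2,b_3\}$.  By Lemma~\ref{lem:prism}(i) the first condition
holds, $N(F_1)\setminus N(q)$ consists of hats at $a_2a_3$, and
$N(F_1)\setminus N(p)$ consists of hats at $b_2b_3$.  Two adjacent
hats, one of each kind, would form an odd hole with $R_2$.
\end{proof}

\subsection{Choosing a lobe}

Suppose that $G$ is not a clique.  By Lemma~\ref{lem:lobes}(i) it has
a lobe.  Fix a lobe $F$ that is minimal under inclusion, with $X,p,q$
as in the definition.  For $U\subseteq F$, let $D(U)$ be the component
of $G\setminus N[U]$ that contains $X$.

\begin{lemma}\label{lem:min}
(i) No triangle of a prism has two vertices in $F$. \\
(ii) Let $U\subseteq F$ be a clique of size one or two.  If a vertex
$s\in N(U)$ has a neighbor outside $N[U]$, then it has a neighbor in
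$D(U)$.
\end{lemma}
\begin{proof}
Observe that a connected set that meets $N[F]$ and is not contained in
$F$ must meet $N(F)$, and so contains a neighbor of $p$ or $q$.

(i) Suppose that the triangle $\{a_1,a_2,a_3\}$ of a prism has two
vertices in $F$, and hence all three in $N[F]$.  None of the three
connected sets $F_i\cup\{a_i\}$ is contained in $F$, for then $F_i$
would be a smaller lobe.  So each contains a neighbor of $p$ or $q$,
and some $r\in\{p,q\}$ has neighbors in two of them.  As $r\notin
N[F]$, it is outside the triangle and has at most one neighbor in it.
This contradicts Lemma~\ref{lem:prism}(ii).

(ii) If $s\in N(F)$, then $p$ or $q$ is the required neighbor.
Otherwise $s\in F$.  Let $F'$ be a component of $G\setminus N[U]$ in
which $s$ has a neighbor.  It meets $N[F]$, and it is not contained in
$F$, since it is a lobe that avoids $U$.  So $F'$ contains a neighbor
of $p$ or $q$, which means that $F'=D(U)$.
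\end{proof}

\subsection{Finding a removable vertex or edge}

\begin{proof}[Proof of Theorem~\ref{thm:rem}]
Every vertex of a clique is removable, so we may take $F,X,p,q$ as
above.  Among the vertices of $F$, let $t$ have the smallest degree in
$G$.  Let $S$ be the set of vertices of $N(t)$ that are non-adjacent
to some other vertex of $N(t)$.  We first note:
\begin{equation}\label{eq:out}
\mbox{Every $s\in S$ has a neighbor outside $N[t]$.}
\end{equation}
If $s\in N(F)$, take $p$ or $q$.  If $s\in F$, then $N[t]\not\subseteq
N[s]$ and the degree of $s$ is at least that of $t$, so
$N[s]\not\subseteq N[t]$.  This proves~(\ref{eq:out}).

\medskip

Suppose that $S\cap F=\emptyset$, so that $S\subseteq N(F)$.  Put
\[
A=(N(t)\setminus S)\cup(S\cap N(p)),\qquad
B=(N(t)\setminus S)\cup(S\cap N(q)).
\]
These sets are cliques, because $t$ is adjacent to neither $p$ nor
$q$.  By the definition of a lobe, they cover $N(t)$ and $A\setminus
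B$ is anticomplete to $B\setminus A$.  So $t$ is removable.

We may therefore choose $y\in S\cap F$ with as few neighbors outside
$N[t]$ as possible.  Put $U=\{t,y\}$ and $D=D(U)$.  We will show that
the edge $ty$ is removable.
\begin{equation}\label{eq:reach}
\claimbox{Let $t$-$z$-$\cdots$-$w$-$y$-$t$ be a hole.  Then $z$ and
$w$ have neighbors in $D$, and so does every $x\in S$ that is adjacent
to $y$ and not to $w$.}
\end{equation}
By Lemma~\ref{lem:min}(ii), it is enough to find neighbors outside
$N[U]$.  For $z$ and $w$ we find them on the hole.  If $x\in N(F)$,
take $p$ or $q$.  If $x\in F$, then $x$ has at least as many neighbors
outside $N[t]$ as $y$ does.  Since $w$ is such a neighbor of $y$ and
not of $x$, one of those of $x$ is non-adjacent to $y$.  This
proves~(\ref{eq:reach}).
\begin{equation}\label{eq:nohat}
\mbox{No hole through $ty$ has a hat at $ty$.}
\end{equation}
Suppose that $x$ is a hat of $H=t$-$z$-$\cdots$-$w$-$y$-$t$ at $ty$.
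Then $x\in S$, because $x$ is non-adjacent to $z$.
By~(\ref{eq:reach}), both $x$ and $z$ have neighbors in $D$.  So there
is a path $Q$ in $D\cup\{x\}$ from $x$ to a vertex $r$ with a neighbor
in $H\setminus U$; take $Q$ shortest.  Then $r\notin H$, and the
interior of $Q$ is anticomplete to $H$.  Since $r\in D$, it has no
neighbor in $U$, so by Lemma~\ref{lem:hat} it is a hat of $H$ at an
edge disjoint from $ty$.  Now $H\cup Q$ is a prism with a triangle
$\{x,t,y\}$, contrary to Lemma~\ref{lem:min}(i).  This
proves~(\ref{eq:nohat}).
\begin{equation}\label{eq:clique}
\mbox{The common neighbors of $t$ and $y$ form a clique.}
\end{equation}
Suppose that $a,c$ are non-adjacent common neighbors; so $a,c\in S$.
As $y\in S$, some $z\in S\setminus\{y\}$ is non-adjacent to $y$.
By~(\ref{eq:out}) and Lemma~\ref{lem:min}(ii), both $y$ and $z$ have
neighbors in $D(\{t\})$, so there is a hole
$H=t$-$z$-$\cdots$-$w$-$y$-$t$.  By~(\ref{eq:reach}), we may reroute
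$H$ between $z$ and $w$ so that $H\setminus\{t,z,w,y\}\subseteq D$.
By~(\ref{eq:nohat}) and Lemma~\ref{lem:leap}, we may assume that the
only neighbor of $a$ in $H\setminus U$ is $z$, and the only neighbor
of $c$ there is $w$.

Thus $\{a,c\}$ is anticomplete to $H\cap D$, whereas $a$ has a
neighbor in $D$ by~(\ref{eq:reach}).  Add to $H\cap D$ a shortest path
in $D$ from $H\cap D$ to $N(\{a,c\})$.  We obtain a connected set
$Z\subseteq D$ in which exactly one vertex $r$ has a neighbor in
$\{a,c\}$.  Since $r$ is non-adjacent to $t$, it is adjacent to only
one of $a,c$.  If $r$ is adjacent to $a$, let $R$ be a path from $a$
to $w$ with interior in $Z$; then $R\cup\{y\}$ and $R\cup\{c,t\}$ are
holes.  If $r$ is adjacent to $c$, let $R$ be a path from $c$ to $z$
with interior in $Z$; then $R\cup\{t\}$ and $R\cup\{a,y\}$ are holes.
In both cases we have two holes whose lengths differ by one, a
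contradiction.  This proves~(\ref{eq:clique}).

\medskip

By~(\ref{eq:nohat}) and~(\ref{eq:clique}), the edge $ty$ is removable.
\end{proof}

\subsection{Deleting and restoring}

The class ${\cal G}$ is closed under deleting vertices.  For edges we
have the following.

\begin{lemma}\label{lem:del}
Let $G'$ be obtained from $G$ by deleting a removable edge $uv$.  Then
every path of $G'$ between $u$ and $v$ is odd or has length two, and
$G'\in{\cal G}$.
\end{lemma}
\begin{proof}
An even path of length at least four would form an odd hole of $G$
with the edge $uv$.  This gives the first assertion.

A hole or prism of $G'$ that misses $u$ or $v$ is an induced subgraph
of $G$, so we need only consider those that contain both.  Such a hole
consists of two paths between $u$ and $v$.  If both have length two,
then $u$ and $v$ have non-adjacent common neighbors.  If exactly one
has length two, then its middle vertex is a hat at $uv$ of the hole of
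$G$ formed by the other.  So both paths are odd, of length at least
three.  In particular $G'$ has no square and no odd hole.

Suppose that $G'$ has an odd prism, with the usual labels, where $u\in
R_1$ and $v\in R_1\cup R_2$.  As we just saw, both paths between $u$
and $v$ in the hole $R_1\cup R_2$ are odd.  If $v\in R_1$, replacing
the part of $R_1$ between $u$ and $v$ by the edge $uv$ gives an odd
prism of $G$.  So $v\in R_2$.  Since $u$ and $v$ are non-adjacent in
$G'$, we may assume, exchanging the two triangles if necessary, that
$u\neq b_1$ and $v\neq a_2$.  Let $i$ be the distance from $a_1$ to
$u$ along $R_1$, and $j$ the distance from $a_2$ to $v$ along $R_2$.
Then $i+j+1$ is odd.  Writing $\ell_h$ for the length of $R_h$, we see
that $u$-$R_1$-$a_1$-$a_3$-$R_3$-$b_3$-$b_2$-$R_2$-$v$ is a path of
length $i+1+\ell_3+1+(\ell_2-j)$.  This is even and greater than two,
contrary to the first assertion.
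\end{proof}

Given a coloring, a \emph{Kempe exchange} of colors $i,j$ \emph{at} a
vertex $a$ interchanges $i$ and $j$ on the component containing $a$ of
the subgraph induced by these two colors.  The result is again a
coloring.

\begin{lemma}\label{lem:ext}
Let $G'$ be obtained from $G$ by deleting a removable vertex or edge.
Given a $k$-coloring of $G'$, one can find in time $O(n^2)$ either a
$k$-coloring of $G$, or a $(k+1)$-coloring of $G$ together with a
clique of size $k+1$.
\end{lemma}
\begin{proof}
Suppose that a vertex $t$ was deleted, with $N(t)=A\cup B$ as in the
definition.  If $A$ or $B$ has $k$ vertices, it forms a clique of size
$k+1$ with $t$, and we give $t$ a new color.  If some color is absent
from $N(t)$, we give it to $t$.  Otherwise there is a color $i$ absent
from $A$ and a color $j$ absent from $B$.  Within $N(t)$, color $i$
appears only on one vertex $b\in B\setminus A$, and color $j$ only on
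one vertex $a\in A\setminus B$.  As $a$ and $b$ are non-adjacent, a
path between them in colors $i,j$ would form an odd hole with $t$.  So
after a Kempe exchange of $i,j$ at $a$ we can give color $j$ to $t$.

Suppose that an edge $uv$ was deleted.  We may assume that $u$ and $v$
have the same color $i$.  Let $C$ be the clique of their common
neighbors.  If all other colors appear on $C$, then $C\cup\{u,v\}$ is
a clique of size $k+1$ in $G$, and we give $u$ a new color.  Otherwise
let $j\neq i$ be absent from $C$.  A path of $G'$ between $u$ and $v$
in colors $i,j$ would be even and of length other than two, contrary
to Lemma~\ref{lem:del}.  So a Kempe exchange of $i,j$ at $u$ gives $u$
and $v$ different colors.
\end{proof}

\subsection{The algorithm}

The preceding results combine as follows.
\begin{quote}
Input: A graph $G\in{\cal G}$ on $n$ vertices. \\
Output: A coloring of $G$, and a clique with one vertex of each color. \\
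Procedure: \\
1.  While the graph has a vertex, find a removable vertex or edge and
delete it. \\
2.  Start from the empty coloring and the empty clique, and undo the
deletions in reverse order.  At each step extend the coloring by
Lemma~\ref{lem:ext}.  Whenever a new color is used, replace the stored
clique by the one that the lemma provides.
\end{quote}

By Lemma~\ref{lem:del} all graphs met in Step~1 are in ${\cal G}$, so
by Theorem~\ref{thm:rem} this step ends with the empty graph.
Throughout Step~2 the size of the stored clique equals the number of
colors.  Hence at the end both are equal to $\omega(G)$.

It remains to bound the running time.  Lobes and prisms are needed
only in the proof, since removability can be tested directly.  A
vertex $t$ is removable exactly when the non-adjacent pairs in $N(t)$
are the edges of a (possibly empty) complete bipartite graph, and this
is checked in time $O(n^2)$.  For an edge $uv$, we first check in time
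$O(n^2)$ that the common neighbors of $u$ and $v$ form a clique.  If
they do, then for each common neighbor $x$ they all lie in $N[x]$.
Consequently $x$ is a hat at $uv$ of some hole if and only if some
component of $G\setminus N[x]$ contains both a neighbor of $u$ and a
neighbor of $v$.  The components of all the graphs $G\setminus N[x]$
are computed in time $O(n^3)$, after which this test takes time $O(n)$
for each $uv$ and $x$.  So a removable vertex or edge is found in time
$O(n^4)$.  There are $O(n^2)$ deletions, and therefore Step~1 takes
time $O(n^6)$ and Step~2 takes time $O(n^4)$.
Theorem~\ref{thm:main} follows.

\end{document}
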